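\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf The Complete List of Proportional S-Brane Intersections
in $D=11$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all intersections of SM2 and SM5-branes in 11-dimensional
supergravity whose field strengths stay proportional to each other and whose
overall transverse space has at least two spatial dimensions. Neither the
number of branes nor the way in which non-diagonal terms cancel is restricted.
The Chern-Simons term necessarily drops out, and the field equations reduce to
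an algebraic problem for the charges, which we solve. Up to rotations there are
92 classes, namely 75 single solutions and 17 one-parameter families, and we
give each explicitly. Exactly seven classes cannot be realized without a
cancellation of non-diagonal terms. In the absence of extra Kasner parameters
the solutions end in a curvature singularity, with four exceptions that have a
horizon instead.
\end{abstract}

\section{Introduction}

In supergravity, spacelike branes are described by time-dependent solutions
\cite{s1,s2,s3}. Their standard intersections follow the pattern of
supersymmetric M-brane intersections and have independent charges
\cite{dk,ohta}. Deger \cite{deger} showed that many more intersections exist in
$D=11$ when the charges are tied together, so that all branes evolve with a
single hyperbolic function. In some of these the stress tensor is diagonal term
by term, and they are block-orthogonal solutions of the Toda approach
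\cite{iv}. In the others non-diagonal terms appear and cancel. For both kinds
he proposed construction rules and tested them on small configurations. He left
the classification open, the second kind being the main obstacle.

Related work has not closed this gap. The electric solutions built from
point-line configurations \cite{dhhs}, which correspond to regular subalgebras
of $E_{10}$ \cite{hlps}, involve no cancellations. The cancellation conditions
were solved for self-dual charges in \cite{is}, but in dimensions $D=4m+1$.
Sigma model methods \cite{fre,berg} generate time-dependent solutions from
geodesics, without listing the ones that are intersections of this type. The
solution with an active Chern-Simons term found in \cite{cs} is not of the
single-function type. To our knowledge no complete list has been given.

In this paper we obtain the complete list, for any number of branes and any
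pattern of cancellations. It consists of 92 classes. It also shows which of the
free charge ratios found in \cite{deger} are only rotation angles, when a
cancellation is really needed, and which solutions have a horizon in place of a
singularity.

The idea is to treat the charges as a three-form and a six-form, and to
recognize the field equations as the condition for a critical point of a moment
map. Uniqueness of such points in an orbit goes back to Ness \cite{ness}, and to
\cite{marian,bl} for real groups; we include a proof of the version we need. We
also use three known orbit classifications, for real trivectors \cite{djo}, skew
pencils \cite{thompson,lr} and primitive three-forms \cite{banos}. Each is
stated where it is used. Once SM5-branes are present the problem is no longer
an orbit problem for $GL(8,\R)$, and continuous moduli appear.

In section 2 we derive the algebraic problem and treat configurations without
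non-diagonal terms. Section 3 solves the problem, and the result is collected in
subsection 3.5. Singularities are examined in section 4, and section 5 contains
some closing remarks.

\section{Intersections with proportional charges}

The bosonic field equations are
\be
R_{AB}=\tfrac1{12}F_{ACDE}F_B{}^{CDE}-\tfrac1{144}g_{AB}F^2,\qquad
d*F=\tfrac12F\wedge F,\qquad dF=0 .
\ee
As in \cite{deger}, the metric is
\be
ds^2=-e^{2A}dt^2+\sum_{a=1}^d e^{2C_a}dx_a^2+e^{2D}d\Sigma_{n,\sigma}^2,
\qquad d+n=10,\quad n\ge2 .
\ee
Here $\Sigma_{n,\sigma}$ has constant curvature $\sigma=0,\pm1$ and volume form
$\Omega_n$, and all functions depend on $t$ only. We write
$C={\rm diag}(C_a)$ and use the gauge $A=\tr C+nD$. The most general system of
branes transverse to $\Sigma_{n,\sigma}$ has
\be
F=dt\wedge\cE+e^{nD-A}\,\cB\wedge\Omega_n .
\ee
Here $\cE(t)$ is a three-form and $\cB(t)$ is a $(d-6)$-form on $\R^d$, both
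written in the orthonormal frame $e^{C_a}dx_a$. Let $\cP=*\cB$ be the dual
six-form on $\R^d$, with $\cB=\cP=0$ if $d<6$. Each non-zero component of $\cE$
is an SM2-brane along its three indices, and each non-zero component of $\cP$ is
an SM5-brane along its six indices.

We need some notation for forms on Euclidean $\R^d$. The basis forms
$e_{ab\dots}=e_a\wedge e_b\wedge\cdots$ are orthonormal. A matrix $X$ acts on
forms as a derivation, written $X\cdot\omega$. Define
$N(\omega)_{ab}=\la\iota_a\omega,\iota_b\omega\ra$, so that
$\la X\cdot\omega,\omega\ra=\tr XN(\omega)$. For a three-form $E$ and a six-form
$P=*B$ put
\be\label{mu}
\mu(E)=N(E)-\tfrac13|E|^2,\qquad
\mu(P)=N(P)-\tfrac23|P|^2=-N(B)+\tfrac13|B|^2 ,
\ee
and $\mu(E,P)=\mu(E)+\mu(P)$. Its trace is $\frac13(n-1)(|E|^2+2|P|^2)$. With
the positive inner product $(X,Y)=\tr XY+\tr X\tr Y/(n-1)$ on symmetric
matrices, it follows that
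\be\label{moment}
(\mu(E,P),X)=\la X\cdot E,E\ra+\la X\cdot P,P\ra .
\ee

In the orthonormal frame, Einstein's equations along the flat directions, along
$\Sigma_{n,\sigma}$ and along time are
\begin{align}
C''&=-\tfrac12\mu(\cE,\cP),\label{C}\\
D''+\sigma(n-1)e^{2A-2D}&=\tfrac16|\cE|^2+\tfrac13|\cP|^2,\nonumber\\
-A''+A'^2-\tr C'^2-nD'^2&=\tfrac13|\cE|^2+\tfrac16|\cP|^2 .\nonumber
\end{align}
The matrix equation (\ref{C}) includes the cancellation of non-diagonal terms.
The mixed components hold identically, because the SM5 terms have $n\ge2$ legs
on $\Sigma_{n,\sigma}$ and the SM2 terms have none. Define $g$ by
$D=g-\tr C/(n-1)$, so that $A=ng-\tr C/(n-1)$. The last two equations become
\be\label{g}
g''=-\sigma(n-1)e^{2(n-1)g},\qquad
n(n-1)M_2^2=(C',C')+\tfrac12(|\cE|^2+|\cP|^2),
\ee
where $M_2^2=g'^2+\sigma e^{2(n-1)g}$ is constant. The four-form equations are
\be\label{form}
\cE'=C'\cdot\cE\pm*(\cB\wedge\cE),\qquad \cP'=C'\cdot\cP .
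\ee
The sign depends on the orientation and will not matter.

\subsection{Reduction to an algebraic problem}

We call an intersection \emph{proportional} if $\cE=\varphi(t)E$ and
$\cP=\varphi(t)P$ for constant forms $(E,P)\neq(0,0)$. Every solution in section
2 of \cite{deger} is of this kind. We do not assume that $F\wedge F=0$.

By (\ref{form}), $\varphi$ never vanishes, so we may write $\varphi=e^{-f}$. Let
\[
h=\mu(E,P),\qquad \nu=|E|^2+|P|^2 .
\]
Then $C''=-\frac12e^{-2f}h$, and (\ref{form}) reads
\be\label{first}
-f'E=C'\cdot E\pm e^{-f}*(B\wedge E),\qquad -f'P=C'\cdot P .
\ee
Differentiating gives
\be\label{second}
h\cdot E=2e^{2f}f''E\mp2e^ff'*(B\wedge E),\qquad h\cdot P=2e^{2f}f''P .
\ee
Pair these equations with $E$ and $P$ and add them. Since $E\wedge E=0$,
equation (\ref{moment}) yields $(h,h)=2\nu e^{2f}f''$. As $\tr h>0$, the
function $e^{2f}f''$ is a positive constant. We make it 1 by moving a constant
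factor from $\varphi$ into $(E,P)$. Hence
\be\label{H}
H\equiv e^{2f}=M_1^{-2}\cosh^2[M_1(t-t_0)] .
\ee
Now $e^ff'=\sinh[M_1(t-t_0)]$ is not constant, so (\ref{second}) forces
$B\wedge E=0$. Thus \emph{$F\wedge F$ vanishes in every proportional
intersection}.

After rescaling the $x_a$ we have $C=-\frac12fh+kt$ with a constant diagonal
matrix $k$. Equation (\ref{first}) then says $k\cdot E=k\cdot P=0$, which
implies $(h,k)=0$. All steps can be reversed. The proportional intersections are
therefore exactly those produced by the following rules.

\medskip
(i) Choose charges $E$ and $P=*B$ with
\be\label{main}
B\wedge E=0,\qquad h\cdot E=2E,\qquad h\cdot P=2P,\qquad h=\mu(E,P).
\ee
Use coordinates in which $h={\rm diag}(h_a)$, and choose a diagonal $k$ that
annihilates $E$ and $P$. The choice $k=0$ is always allowed and is the one made
in \cite{deger}.

\medskip
(ii) Take $H$ from (\ref{H}). Up to a shift and a reversal of $t$, the function
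$G=e^{-2(n-1)g}$ is $M_2^{-2}\cosh^2[(n-1)M_2t]$, $M_2^{-2}\sinh^2[(n-1)M_2t]$
or $e^{2(n-1)M_2t}$ for $\sigma=1,-1,0$ respectively. The constants $M_1,M_2>0$
obey
\be\label{constraint}
n(n-1)M_2^2=\tfrac12\nu M_1^2+(k,k).
\ee

(iii) With $\varrho=(|E|^2+2|P|^2)/6$, and with $e_a$ read as $dx_a$,
\begin{align}
ds^2&=\sum_aH^{-h_a/2}e^{2k_at}dx_a^2
+H^{\varrho}\,e^{-\frac{2t\tr k}{n-1}}\,G^{-\frac n{n-1}}
\big(-dt^2+G\,d\Sigma_{n,\sigma}^2\big),\nonumber\\
F&=H^{-1}dt\wedge E+B\wedge\Omega_n .\label{solution}
\end{align}

It remains to solve (\ref{main}). The components of $E$ and $P$ are the charges
in units of the constant $Q$ of \cite{deger}. We call two solutions
\emph{equivalent} if they are related by an orthogonal transformation of the
$x_a$, possibly combined with $B\to-B$, which is a reflection of
$\Sigma_{n,\sigma}$. The condition $B\wedge E=0$ says that the contraction of
$E$ into $P$ vanishes, so (\ref{main}) does not depend on $d$. We therefore take
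$d=8$, where $B$ is a two-form. A solution can be used for a given $n$ exactly
when $E$ and $P$ fit into $10-n$ dimensions.

\subsection{Intersections without any non-diagonal terms}

We call a configuration \emph{plain} if no two SM2's share two directions, no
two SM5's share five, and no SM2 lies inside an SM5. This is the class of
section 2.1 of \cite{deger}. In it $N(E)$ and $N(P)$ are diagonal and
$B\wedge E=0$, term by term.

Let $I$ and $J$ denote the sets of directions of an SM2 and an SM5. By
(\ref{mu}), the matrix $\mu$ of one unit brane acts on the form of another with
eigenvalue $|I\cap I'|-1$, $|I\cap J|-2$ or $|J\cap J'|-4$. For distinct branes
of a plain configuration this is $0$ or $-1$. In the second case the pair is
non-standard, and we call the two branes neighbours. Then (\ref{main}) becomes
the linear system of \cite{iv},
\be\label{linear}
2q_\ell^2-\sum_{\text{neighbours }\ell'\text{ of }\ell}q_{\ell'}^2=2
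\qquad\text{for every brane }\ell .
\ee

\emph{The connected components of the neighbour graph are single branes, pairs,
and chains of three SM2's. There is at most one such chain.}

To see this, describe an SM5 by the two directions $K$ that it misses. In a
plain configuration the sets $K$ are disjoint and every triple $I$ meets every
$K$. The two branes are neighbours if $K\subset I$. In that case $K$ lies in no
other triple, $I$ contains no other $K'$, and every other triple meets $I$. So
the component is a pair.

Neighbouring SM2's are disjoint triples. Three triples that pairwise share at
most one direction need six directions, so an SM2 has at most two neighbours. If
it has two, the three branes can be labelled $(127)$, $(568)$, $(347)$. Every
other SM2 then takes one direction from each of $\{1,2\}$, $\{3,4\}$ and
$\{5,6,8\}$, so it meets all three. Two such branes can be disjoint only if they
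use complementary pairs in $\{1,2,3,4\}$, and each pair is used at most once.
This excludes a second chain.

By (\ref{linear}) the squared charges of the three kinds of component are
\be\label{charges}
(1),\qquad(2,2),\qquad(3,4,3),
\ee
with arbitrary signs. This proves rule (iii) of \cite{deger} for any number of
branes.

\subsection{A uniqueness lemma}

For SM2-branes alone, (\ref{main}) reads
\be\label{pure}
\mu(E)\cdot E=2E .
\ee
If $N(E)$ is diagonal, this says that every brane $(abc)$ satisfies
\be\label{test}
N_{aa}+N_{bb}+N_{cc}=|E|^2+2 .
\ee

\medskip\noindent{\bf Lemma.}
\emph{Let $\Gamma\subset GL(8,\R)$ be a closed subgroup containing both polar
factors of each of its elements. Let $E$ and $\tilde E=\gamma E$, with
$\gamma\in\Gamma$, be non-zero solutions of (\ref{pure}), and suppose that
$N(E)$ and $N(\tilde E)$ lie in the Lie algebra of $\Gamma$. Then $\tilde E=oE$
for some $o\in\Gamma\cap O(8)$.}

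\medskip\noindent\emph{Proof.}
Put $m=N(E)/|E|^2$. By (\ref{pure}), $m\cdot E=\lambda E$, and pairing with $E$
gives $\lambda=\tr m^2$. Define $\tilde m$ and $\tilde\lambda$ in the same way.

On the symmetric space $O(8)\backslash GL(8,\R)$ consider $\psi(x)=\log|xE|$.
Along a geodesic $e^{sY}x$, with $Y$ symmetric, $2\psi$ is the logarithm of a
positive sum of exponentials in $s$. So $\psi$ is convex, and its gradient at
$x$ is $N(xE)/|xE|^2$. The curves $e^{-sm}$ and $e^{-s\tilde m}\gamma$ only
rescale $E$ and $\tilde E$, so both are downward gradient lines. By convexity
and the first variation formula, the distance between them does not increase.
Thus $l_s=e^{-s\tilde m}\gamma e^{sm}\in\Gamma$ and its inverse are bounded for
$s\ge0$.

In eigenbases of $m$ and $\tilde m$ the entries of $l_s$ are multiples of
exponentials. Hence $l_s$ tends to some $l\in\Gamma$ with $\tilde ml=lm$. It
follows that $\lambda=\tilde\lambda$, so $l_sE=\tilde E$ for all $s$, and
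$lE=\tilde E$.

Write $l=oe^Y$ in polar form. Since $l^Tl$ commutes with $m$, we have
$\tilde m=omo^{-1}$. Thus $e^YE=o^{-1}\tilde E$ has the same $m$ as $E$, and the
convex function $\log|e^{sY}E|$ has equal slopes at $s=0$ and $s=1$. This is
possible only if $E$ is an eigenvector of $Y$. So $\tilde E=c\,oE$ with $c>0$,
and (\ref{pure}) fixes $c=1$. \hfill$\Box$

\section{Classification of the intersections}

We proceed by the rank $2r$ of $B$. After a rotation,
\[
B=\sum_{i=1}^rb_i\epsilon_i,\qquad b_i>0,\qquad \beta_i\equiv b_i^2 ,
\]
where the $\epsilon_i$ are the area forms of mutually orthogonal planes $U_i$.
Let $U$ be the sum of these planes and $W=U^\perp$. For $v\in U_i$ we write
$\hat v=\iota_v\epsilon_i$, which is $v$ turned by a right angle. Three
consequences of (\ref{main}) will be used repeatedly.

\medskip
(A) Multiplication by $B$ is injective on $\Lambda^jU$ for $j<r$ (the Lefschetz
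property). Hence every term of $E$ has at least $r$ legs in $U$.

\medskip
(B) The equation $h\cdot P=2P$ is equivalent to $h\cdot B=(\tr h-2)B$. With $B$
viewed as a skew matrix, $h$ minus a constant therefore anticommutes with $B$.
So $h$, and with it $N(E)$, commutes with $N(B)=-B^2$. In particular both
preserve $U$ and $W$.

\medskip
(C) Let $E_{i,j}$ be the part of $E$ with exactly $j$ legs in $U_i$. The
$\epsilon_i$ component of the same equation is
\be\label{beta}
2\beta_i+|E_{i,0}|^2-|E_{i,2}|^2=2 .
\ee

We abbreviate $e_{abc}$ to $abc$ where no confusion can arise. We also use the
self-dual and anti-self-dual forms
\begin{align*}
S_1&=e_{12}+e_{34},& S_2&=e_{13}-e_{24},& S_3&=e_{14}+e_{23},\\
T_1&=e_{12}-e_{34},& T_2&=e_{13}+e_{24},& T_3&=e_{14}-e_{23}.
\end{align*}
They are mutually orthogonal, and for each of them $N$ is the identity on
$\R^4$. Finally, put
\begin{gather*}
\Xi_+=135-245-146-236,\qquad \Xi_-=\sqrt2\,(135+246),\\
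\Theta=\sqrt3\,(127+347)+2\,(568).
\end{gather*}

\subsection{SM2-branes only}

Djokovi\'c \cite{djo} proved that $GL(8,\R)$ has exactly 35 orbits on
$\Lambda^3\R^8$, including zero (see also \cite{lv}). By the lemma, (\ref{pure})
has at most 34 inequivalent non-zero solutions. Table 1 exhibits 34. The last
form in it that needs defining is
\be\label{Psi}
\Psi=\sqrt3\,e_7\wedge S_1+e_5\wedge T_1+e_6\wedge T_2+e_8\wedge T_3-2e_{568}.
\ee

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|c|c|c|}
\hline
No.&$E$&$\nu$&eigenvalues of $N$&$\Delta$\\ \hline
1&$123$&1&$1^3$&\\
2&$123+145$&2&$2,1^4$&\\
3&$124+135+236$&3&$2^3,1^3$&\\
4&$123+145+167$&3&$3,1^6$&\\
5, 6&$\Xi_\pm$&4&$2^6$&12, 0\\
7&$125+136+147+234$&4&$3,2^3,1^3$&\\
8, 9&$\Xi_\pm+127$&5&$3^2,2^4,1$&16, 4\\
10, 11&$\Xi_\pm+127+347$&6&$3^4,2^3$&33, 9\\
12, 13&$\Xi_\pm+127+347+567$&7&$3^7$&63, 15\\
14&$\sqrt2(146+235)+127+138$&6&$4,3^2,2^3,1^2$&\\
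15&$\sqrt2(137+245)+128+146+236$&7&$4^2,3^2,2^3,1$&\\
16, 17&$\Xi_\pm+\sqrt2(127+348)$&8&$4^4,2^4$&28, 16\\
18&$\sqrt2(138+246+147+235)+156$&9&$5,4^3,3^2,2^2$&\\
19&$\sqrt2(128+345+137+256)+146+247$&10&$5^2,4^3,3^2,2$&\\
20&$\Theta$&10&$6,4^3,3^4$&\\
21&$\Theta+135$&11&$6,5,4^4,3^2$&\\
22&$\Theta+135+146$&12&$6,5^3,4^3,3$&\\
23, 24&$\Theta+135\mp245$&12&$6^2,4^6$&48, 12\\
25, 26&$\Theta+135\mp245+146$&13&$6^2,5^3,4^3$&60, 24\\
27, 28&$\Theta+\Xi_\pm$&14&$6^3,5^4,4$&97, 49\\
29&$\Theta+135+245+146-236$&14&$6^3,5^4,4$&25\\
30&$\Theta+\Xi_-+148$&15&$6^5,5^3$&63\\
31&$\Psi+238$&15&$6^5,5^3$&15\\
32, 33&$\Theta+\Xi_-+148\pm238$&16&$6^8$&96, 60\\
34&$\Psi$&16&$6^8$&0\\ \hline
\end{tabular}
\caption{All proportional intersections of SM2-branes. Exponents are
multiplicities and zero eigenvalues are omitted. The matrix in
(\ref{solution}) is $h=N-\nu/3$.}
\end{table}

All entries except 31 and 34 are plain with charges (\ref{charges}), so they are
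solutions. For entries 31 and 34, $N$ is diagonal because the two-forms
multiplying $e_5,\dots,e_8$ are orthogonal. It equals
${\rm diag}(6,5,5,6,6,6,6,5)$ and $6$ respectively, and (\ref{test}) holds.

Entries with the same spectrum of $N$ are separated by the $O(8)$ invariant
\[
\Delta=|\Phi|^2,\qquad \Phi=\tfrac12\sum_a\iota_aE\wedge\iota_aE .
\]
Each pair of branes with exactly one common direction contributes $\pm qq'$
times a basis four-form to $\Phi$, and other pairs contribute nothing. In a
plain configuration, two pairs give the same four-form only if they make up a
\emph{quadrilateral}. By this we mean four branes on six directions with each
direction on two of them, as in $\Xi_+$. So $\Delta$ is the sum of $q^2q'^2$
over the intersecting pairs, plus $\pm6|q_1q_2q_3q_4|$ for each quadrilateral.
The sign is $+$ when relabellings and reflections turn the signs of the four
charges into those of $\Xi_+$. This gives the listed values for the plain
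entries.

For $\Psi$ we use $\sum_u\iota_uT_1\wedge\iota_uT_2=-2T_3$, its cyclic images,
and $\sum_u\iota_uS_i\wedge\iota_uT_j=0$. Then
\[
\Phi=(3-1-1-1)\,e_{1234}
+(2-2)\,(e_{56}\wedge T_3+e_{68}\wedge T_1+e_{85}\wedge T_2)=0 .
\]
Adding $238$ to $\Psi$ adds eight distinct four-forms to $\Phi$, with squared
coefficients $3,3,4,1,1,1,1,1$. So entry 31 has $\Delta=15$. The 34 entries are
therefore inequivalent, and table 1 is complete.

The equation $\Phi=0$ is the Jacobi identity. Hence $\Psi$ is the set of
structure constants of a compact semisimple Lie algebra of dimension eight,
which must be $su(3)$.

\emph{Entries 31 and 34 are not equivalent to any plain configuration.} Suppose
that a plain configuration has $\nu\ge15$. If all its branes were isolated,
their matrices $\mu$ would be mutually orthogonal and diagonal, and $\nu$ would
be at most 8. So it contains a brane $I$ which is either in a pair or in the
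middle of a chain. A neighbour $I'$ of $I$ meets every brane except $I$.

Suppose that $I$ were in a quadrilateral. Its three directions outside $I$ lie
pairwise on the other three branes, so $I'$ could contain at most one of them.
Then $I'$ would miss one of those branes, which is impossible. Thus no pair
containing $I$ takes part in a cancellation, and $\Delta\ge2(\nu-4)$ or
$\Delta\ge4(\nu-10)$. In both cases $\Delta\ge20$, which proves the claim.

Since the list is finite, any free charge ratio in an SM2 intersection is a
rotation angle. For example, the system $(123),(124),(356),(456)$ of
\cite{deger} is entry 6 for all allowed charges.

\subsection{$B$ of rank two}

Here it is convenient to take $B=b\,e_{78}$, so that $W$ is spanned by
$e_1,\dots,e_6$. By (A),
\[
E=e_{78}\wedge y+E',\qquad y\in W,\qquad E'\in U\otimes\Lambda^2W .
\]
For $u\in U$ and $w\in W$ we have $\la\iota_uE,\iota_wE\ra=E'(w,\hat u,y)$. This
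vanishes by (B), so $\iota_yE'=0$. It follows that $h=h_0+\mu(E')$, where
$h_0=\mu(e_{78}\wedge y,P)$.

The matrix $h_0$ annihilates $U\otimes\Lambda^2(W\cap y^\perp)$, and hence $E'$.
The matrix $N(E')$ is block diagonal, annihilates $y$, and has traces $|E'|^2$
on $U$ and $2|E'|^2$ on $W$. So $\mu(E')$ annihilates $P$ and $e_{78}\wedge y$.
The problem thus splits. The form $E'$ solves (\ref{pure}), and by
(\ref{charges}) there are two possibilities for the rest:
\be\label{rank2}
B=e_{78},\quad E=E';\qquad\text{or}\qquad
B=\sqrt2\,e_{78},\quad E=\sqrt2\,e_{678}+E' .
\ee
The form $E'=e_7\wedge\omega+e_8\wedge\omega'$ is a pencil of skew forms, on
$\R^6$ in the first case and on $\R^5$ in the second. By the lemma, each orbit
of $GL(2,\R)\times GL(6,\R)$, or of $GL(2,\R)\times GL(5,\R)$, contains at most
one solution up to equivalence. Different orbits give inequivalent solutions,
because $U$ and $y$ are determined by $(E,B)$.

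Up to congruence, a real skew pencil is a direct sum of blocks, unique up to
order \cite{thompson,lr}. The blocks are zero blocks, singular blocks $L_j$ of
size $2j+1$, Jordan blocks of size $2j$ with an eigenvalue in $\R P^1$, and
blocks of size $4j$ with a complex conjugate pair of eigenvalues. In size at
most six there are at most three eigenvalues, and $GL(2,\R)$ moves them to
standard positions. This leaves 17 orbits on $\R^6$, of which 9 fit into $\R^5$.

Table 2 gives a plain solution in each orbit. Hence (\ref{rank2}) yields exactly
$17+9=26$ solutions, and all of them are plain.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l||c|l|}
\hline
type&$E'$ (size $\le5$)&type&$E'$ (size 6)\\ \hline
zero&$0$&$L_1L_1$&$\sqrt2(127+138+457+468)$\\
$[1]$&$127$&$[(111)]$&$127+347+567$\\
$L_1$&$127+138$&$[(21)]$&$127+347+\sqrt2(567+138)$\\
$[(11)]$&$127+347$&$[3]$&$257+\sqrt2(147+367+158+268)$\\
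$[2]$&$127+347+138$&$[(11)1]$&$\Theta$\\
$[11]$&$\sqrt2(127+348)$&$[21]$&$\Theta+138$\\
$[c]$&$127+347+138-248$&$[111]$&$\Theta+138+248$\\
$L_2$&$\sqrt2(137+258)+247+148$&$[c1]$&$\Theta+138-248$\\
$L_1[1]$&$127+\sqrt2(138+457)$&&\\ \hline
\end{tabular}
\caption{The forms $E'$ in (\ref{rank2}). Digits in a type are the orders $j$ of
Jordan blocks, round brackets join blocks with the same eigenvalue, and $c$ is a
complex pair. The second case of (\ref{rank2}) uses the left half only.}
\end{table}

\subsection{$B$ of rank four}

Now $B=b_1e_{12}+b_2e_{34}$. By (A),
\[
E=E_3+\sum_{w=5}^8e_w\wedge\omega_w,\qquad E_3\in\Lambda^3U,\qquad
\omega_w\in\Lambda^2U,\qquad B\wedge\omega_w=0 .
\]

\noindent{\bf (a) $E_3\ne0$.}
Let $v\in U$ be the unit normal to the three-plane of $E_3$. By (B),
$\la\iota_uE_3,\omega_w\ra=0$ for all $u\in U$. Hence $\omega_w=v\wedge v_w$
with $v_w\perp v$, and this makes $v$ an eigenvector of $N(E)$. It is also an
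eigenvector of $h$, because $h\cdot E_3=2E_3$. So it is an eigenvector of
$N(B)$.

After a rotation preserving $B$, and a relabelling of the two planes if needed,
we have $v=e_4$. The condition $B\wedge\omega_w=0$ then puts $v_w$ in $U_1$. A
singular value decomposition gives $E=a\,e_{123}+c\,e_{145}+c'e_{246}$, which is
plain. By (\ref{charges}) there are three solutions:
\be\label{rank4a}
B=\sqrt2\,e_{12}+e_{34},\qquad E=\sqrt2\,e_{123}+E',\qquad
E'=0,\quad e_{145},\quad e_{145}+e_{246}.
\ee

For the remaining cases let $E_3=0$. Write
$\omega_w=y_w(b_1e_{12}-b_2e_{34})+\eta_w$ with $\eta_w\in U_1\otimes U_2$. The
two equations (\ref{beta}) become
\be\label{dich}
\beta_1+\beta_2=2,\qquad(1-|y|^2)(\beta_1-\beta_2)=0 .
\ee
Define a quadratic form $\mathcal Q$ on $\Lambda^2U$ by
$\omega\wedge\omega=-2\mathcal Q(\omega)e_{1234}$. Let $V$ be the span of the
$\omega_w$. Its \emph{type} $(p_+,p_-,p_0)$ counts the positive, negative and
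null directions of $\mathcal Q$ on $V$. Since $B\wedge B$ orients $U$, the type
is invariant under equivalence.

\medskip\noindent{\bf (b) $E_3=0$ and $b_1=b_2$.}
Then $B=S_1$, and $V$ lies in $L={\rm span}(T_1,T_2,T_3,S_2,S_3)$, which has
signature $(3,2)$. The matrix $\mu(P)$ annihilates $E$ and has eigenvalue 2 on
$P$. So (\ref{main}) reduces to (\ref{pure}) together with $\mu(E)\cdot P=0$.

The last condition puts $N(E)$ in the Lie algebra of
$\Gamma=GSp(4,\R)\times GL(W)$, where $GSp$ preserves $B$ up to a non-zero
factor. The lemma therefore applies. Modulo scalars, $GSp(4,\R)$ acts on $L$ as
the full group $O(3,2)$. By Witt's theorem the $\Gamma$-orbit of $E$ is
determined by the type of $V$. The possible types are
\be\label{types}
p_++p_0\le3,\qquad p_-+p_0\le2,\qquad p_++p_-+p_0\le4 .
\ee
There are $11+6+2=19$ of them, for $p_0=0,1,2$.

Each type contains a solution, namely
\be\label{rank4b}
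B=S_1,\qquad E=\sum_we_w\wedge\omega_w ,
\ee
where $\omega_5,\omega_6,\dots$ run through the first $p_+$ of $(T_1,T_2,T_3)$,
the first $p_-$ of $(S_2,S_3)$ and the first $p_0$ of $(e_{14},e_{13})$. Indeed,
$N(E)$ is diagonal and $|E|^2=2p_++2p_-+p_0$. For $a\le4$, $N_{aa}$ is $p_++p_-$
plus the number of chosen null forms containing $a$. Each chosen null form
shares exactly one direction with every other monomial that occurs in the
$\omega_w$. This gives (\ref{test}). Also, $N(E)$ has trace $|E|^2$ on each of
$U_1$, $U_2$ and $W$, which gives $\mu(E)\cdot P=0$.

\medskip\noindent{\bf (c) $E_3=0$ and $b_1\ne b_2$.}
By (\ref{dich}), $|y|=1$, and we rotate $y$ to $e_5$. By (B), for $v\in U_1$ and
$v'\in U_2$,
\be\label{off}
0=\la\iota_vE,\iota_{v'}E\ra=-b_1\eta_5(\hat v,v')-b_2\eta_5(v,\hat v').
\ee
The two terms have norms $b_1|\eta_5|$ and $b_2|\eta_5|$, so $\eta_5=0$. Hence
\[
E=e_5\wedge(b_1e_{12}-b_2e_{34})+E',\qquad E'\in U_1\otimes U_2\otimes W',
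\]
where $W'$ is spanned by $e_6,e_7,e_8$. Using $\beta_1+\beta_2=2$ we find
\be\label{hsplit}
h=2e_5e_5^T+\mu(E').
\ee
The first matrix has eigenvalue 2 on $P$ and on the $e_5$ term of $E$, and it
annihilates $E'$. The second annihilates $P$ and the $e_5$ term, because $N(E')$
is block diagonal with trace $|E'|^2$ on each of $U_1$, $U_2$ and $W'$. So the
only remaining condition is that $E'$ solve (\ref{pure}).

Apply the lemma to the subgroup $\Gamma$ of $GL(U_1)\times GL(U_2)\times GL(W')$
defined by $\det\gamma_1\det\gamma_2>0$. Its orthogonal elements change $B$ and
the $e_5$ term by a common sign, which an equivalence can undo. Modulo scalars
it acts on $U_1\otimes U_2={\rm span}(T_2,T_3,S_2,S_3)$ as $SO(2,2)$.

The orbit of $E'$ is therefore determined by the type of the span of
$\eta_6,\eta_7,\eta_8$, with one exception. Totally null planes form two orbits,
which are interchanged by $U_1\leftrightarrow U_2$. (For any other subspace,
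there is a non-null vector in it or orthogonal to it, and the reflection in this
vector preserves the subspace.) The possible types are $(p_+-1,p_-,p_0)$, where
$(p_+,p_-,p_0)$ satisfies (\ref{types}) and $p_+\ge1$. There are 13 of them.

A solution $E'$ of each type is obtained from (\ref{rank4b}) by omitting the
$T_1$ term. So all solutions of case (c) arise from the 13 solutions
(\ref{rank4b}) with $p_+\ge1$ by the replacement
\be\label{theta}
S_1\to\sqrt2(\cos\theta\,e_{12}+\sin\theta\,e_{34}),\qquad
T_1\to\sqrt2(\cos\theta\,e_{12}-\sin\theta\,e_{34}),
\ee
with $0<\theta<\pi/2$. The value $\theta=\pi/4$ gives back case (b). The
spectrum of $N(B)$ determines $\theta$ up to $\theta\to\pi/2-\theta$, and these
two values are equivalent except for the type $(1,0,2)$. Thus $\theta$ is a true
modulus. The family $(1,0,0)$ is the $SM2\perp SM5(2)$ example of \cite{deger}.

\subsection{$B$ of rank six or eight}

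For rank eight, (A) gives $E=0$ and (\ref{beta}) gives $b_i=1$. This is the
standard intersection of four SM5-branes.

For rank six, $B=b_1e_{12}+b_2e_{34}+b_3e_{56}$ and $E\in\Lambda^3U$. The
general solution of $B\wedge E=0$ is
\[
E=E_0+\sum_{(ijk)\ \rm cyclic}u_i\wedge(b_j\epsilon_j-b_k\epsilon_k),\qquad
E_0\in U_1\otimes U_2\otimes U_3,\qquad u_i\in U_i .
\]
With $c_i=|u_i|^2$, equation (\ref{beta}) becomes
\be\label{beta3}
2\beta_i+c_j(\beta_k-\beta_i)+c_k(\beta_j-\beta_i)=2 .
\ee

\noindent{\bf (a) All $b_i$ equal.}
Then $B=S_1+e_{56}$. As in case (b) of the previous subsection, $E$ solves
(\ref{pure}) with $\mu(E)\cdot P=0$, and the lemma applies with
$\Gamma=GSp(6,\R)$.

Three-forms with $B\wedge E=0$ have nine normal forms under $Sp(6,\R)$,
including zero. Three of them contain a non-zero parameter (the list of Lychagin
and Rubtsov, completed by Banos \cite{banos}). Rescaling the two Lagrangian
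halves of $\R^6$ separately removes this parameter. So $\Gamma$ has at most nine
orbits. Nine solutions are
\begin{align}
E&=\text{the sum of the first $j$ terms of }\Xi_+,\qquad j=0,\dots,4,
\label{rank6a}\\
E&=e_5\wedge T_1+e_6\wedge\eta,\qquad \eta=0,\ e_{13},\ T_2,\ S_2 .
\label{rank6b}
\end{align}
The first five are plain. The other four are verified in (c) below.

Let $\xi$ be the modulus of the inner product of $E$ with
$(e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_5+ie_6)$. It is invariant under orthogonal
maps that send $B$ to $\pm B$. The pair $(|E|^2,\xi)$ equals $(j,j)$ for
(\ref{rank6a}), and $(2,0)$, $(3,1)$, $(4,0)$, $(4,2)$ for (\ref{rank6b}). So
the nine solutions are inequivalent, and there are no others.

\medskip\noindent{\bf (b) Exactly two $b_i$ equal.}
Suppose $b_1=b_2\ne b_3$. The component of $E$ in
$(U_1\oplus U_2)\otimes\Lambda^2U_3$ is $b_3(u_2-u_1)\wedge\epsilon_3$. A $U(2)$
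rotation preserving $B$ therefore makes $u_2=0$. For $i=1,2,3$ in turn,
(\ref{beta3}) gives $\beta_1=1$, $c_1=0$ and $\beta_3=1$. This is a
contradiction.

\medskip\noindent{\bf (c) All $b_i$ distinct.}
By (B), $\la\iota_vE,\iota_{v'}E\ra=0$ for $v\in U_i$ and $v'\in U_j$. For
$(ijk)$ cyclic we have
\begin{align*}
\iota_vE&=\iota_vE_0+\la v,u_i\ra(b_j\epsilon_j-b_k\epsilon_k)
+b_i\,\hat v\wedge(u_k-u_j),\\
\iota_{v'}E&=\iota_{v'}E_0+\la v',u_j\ra(b_k\epsilon_k-b_i\epsilon_i)
+b_j\,\hat v'\wedge(u_i-u_k).
\end{align*}
So the condition is
\be\label{off3}
b_iE_0(\hat v,v',u_k)+b_jE_0(v,\hat v',u_k)
=b_ib_j\la\hat v,u_i\ra\la\hat v',u_j\ra-\beta_k\la v,u_i\ra\la v',u_j\ra .
\ee

We claim that at most one $u_i$ is non-zero. If $u_k=0$, the choice
$(v,v')=(u_i,u_j)$ gives $c_ic_j=0$. It remains to exclude the case in which all
three are non-zero. Let $b_ic_1c_2c_3\zeta_i$ be the value of $E_0(u_1,u_2,u_3)$
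with $u_i$ replaced by $\hat u_i$. The choices $(v,v')=(u_i,u_j)$ and
$(\hat u_i,\hat u_j)$ in (\ref{off3}) give
\[
\beta_i\zeta_i+\beta_j\zeta_j=-\beta_k/c_k,\qquad \zeta_i+\zeta_j=-1/c_k .
\]
These are symmetric in $i$ and $j$, so for every ordering of the indices
\[
\zeta_j=\frac{\beta_k-\beta_i}{c_k(\beta_i-\beta_j)} .
\]
Interchanging $i$ and $k$ and comparing gives
$c_i(\beta_k-\beta_j)+c_k(\beta_i-\beta_j)=0$. This is impossible when $\beta_j$
is the smallest of the three, and the claim follows.

We may thus assume $u_1=u_2=0$. Then (\ref{beta3}) gives $\beta_3=1$,
$\beta_1+\beta_2=2$ and $c_3=1$. Rotate $u_3$ to $e_5$. As in (\ref{off}),
equation (\ref{off3}) gives $E_0(\cdot,\cdot,e_5)=0$. Hence
\[
E=e_5\wedge(b_1e_{12}-b_2e_{34})+e_6\wedge\eta,\qquad\eta\in U_1\otimes U_2 .
\]
This is the system of subsection 3.3(c) with one more SM5-brane, of unit charge,
which misses the directions 5 and 6. Its matrix $\mu$ annihilates all the other
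branes, and it is annihilated by (\ref{hsplit}). So (\ref{main}) holds exactly
when $e_6\wedge\eta$ solves (\ref{pure}). This last statement is also valid for
$b_1=b_2=1$.

Rotations of $U_1$ and $U_2$ bring $\eta$ to $c\,e_{13}+c'e_{24}$, and
(\ref{charges}) requires $c^2,c'^2\in\{0,1\}$. This leaves the four forms $\eta$
in (\ref{rank6b}), which are distinguished by $|\eta|$ and $\mathcal Q(\eta)$.
So case (c) consists of the deformations (\ref{theta}) of the four solutions
(\ref{rank6b}). In each of them $\theta$ is equivalent to $\pi/2-\theta$.

\subsection{The complete list}

\noindent{\bf Theorem.}
\emph{Every proportional intersection is given by rules (i)--(iii), with charges
equivalent to a member of exactly one of the following 92 classes. Conversely,
every member of these classes gives a solution with $n=2$.}

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
rank of $B$&single solutions&$\theta$-families&charges\\ \hline
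0&34&0&table 1\\
2&26&0&(\ref{rank2}), table 2\\
4&$3+6$&13&(\ref{rank4a}), (\ref{rank4b}), (\ref{theta})\\
6&5&4&(\ref{rank6a}), (\ref{rank6b}), (\ref{theta})\\
8&1&0&$B=e_{12}+e_{34}+e_{56}+e_{78}$, $E=0$\\ \hline
total&75&17&\\ \hline
\end{tabular}
\end{center}

\noindent\emph{Moreover:}

\emph{(1) For $n=3,4,5,6,7$ the numbers of available classes are $17,6,2,1,1$.}

\emph{(2) Exactly seven classes have no member equivalent to a plain
configuration. They are entries 31 and 34 of table 1 and the rank four families
of types $(3,0,0)$, $(3,1,0)$, $(2,0,1)$, $(2,1,1)$ and $(1,0,2)$. In the other
twelve families only $\theta=\pi/4$ is equivalent to a plain configuration.}

\emph{(3) For $k=0$, every metric that occurs is also the metric of a plain
configuration.}

\medskip
The list was established above. For (1), note that $N(P)=|B|^2-N(B)$ has rank 8
as soon as $r\ge2$. So the solutions that fit into seven dimensions are entries
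1--13 of table 1 and four solutions of rank two. The latter are the first case
of (\ref{rank2}) with pencils of type zero, $[1]$, $[(11)]$ and $[(111)]$. The
other numbers are read off in the same way.

For (2), ranks zero, two and eight and the solutions (\ref{rank4a}) and
(\ref{rank6a}) have been dealt with. In a plain configuration the planes $U_i$
can be taken to be coordinate planes, and every SM2 has a leg in each of them.
In cases (b) and (c) of rank four this means $V\subset U_1\otimes U_2$. Hence
$y=0$, $b_1=b_2$ and $p_++p_0\le2$. Conversely, if $p_++p_0\le2$ we may use
$(T_2,T_3)$ in place of $(T_1,T_2)$ in (\ref{rank4b}). Whenever both $T_j$ and
$S_j$ then occur, a rotation by $\pi/4$ in $W$ turns them into two monomials,
and the result is plain. The five listed types are those with $p_++p_0=3$.

In rank six, a plain configuration has all $u_i=0$ and hence all $b_i=1$.
Replacing $T_1$ by $T_3$ makes (\ref{rank6b}) plain without changing
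$(|E|^2,\xi)$. This completes (2).

For (3), the metric is determined by $h$, since $\nu=(h,h)/2$ and
$\varrho=\tr h/(2n-2)$. Entries 31 and 34 have the same spectrum of $h$ as the
plain entries 30 and 32. In a family, $h$ does not depend on $\theta$, by
(\ref{hsplit}). Each of the five exceptional families tends as $\theta\to0$ to a
solution of rank two, which is equivalent to a plain one. Thus cancellations
produce new four-forms but no new metrics.

None of the seven exceptional classes is written down in \cite{deger}. The brane
positions of entries 31 and 34 are, however, additions to the four-brane system
of the kind that is counted there without being listed.

\section{Singularities and horizons}

In \cite{deger} a singularity was inferred for all solutions from the vanishing
of a metric function. The list allows an exact statement. Set $k=0$, and
consider an end of the solution at which $|t|\to\infty$ and $G\to\infty$.

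\emph{This end lies at finite proper time, and $R_{ABCD}R^{ABCD}$ diverges
there, with exactly four exceptions. For $n=2$ they are $SM2\perp SM5(0)$, the
family $(1,0,0)$ and the solution $(0,1,0)$. For $n=3$ the exception is entry 4
of table 1. In these four cases the solution extends analytically through a
Killing horizon.}

By symmetry we may let $t\to+\infty$. Since $A=ng+\varrho f$, we have
$A'\to\varrho M_1-nM_2$. Also
\[
2\nu=(h,h)\ge\frac{(\tr h)^2}{n-1}=4(n-1)\varrho^2 ,
\]
so (\ref{constraint}) gives $\varrho M_1\le\sqrt n\,M_2<nM_2$. Thus $e^A$ decays
exponentially and the proper time is finite.

For our metrics $R_{ABCD}R^{ABCD}$ is four times the sum of the squared
sectional curvatures of the frame planes. The $(x_a,x_b)$ plane has curvature
\[
e^{-2A}C_a'C_b'=\tfrac14h_ah_b\,f'^2e^{-2A}.
\]
This diverges if $h$ has two non-zero eigenvalues.

Otherwise (\ref{main}) forces $h={\rm diag}(2,0,\dots,0)$. Then
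$\varrho=1/(n-1)$ and $\nu=2n/(n-1)$, so
\[
|P|^2=6\varrho-\nu=\frac{6-2n}{n-1},\qquad M_1=(n-1)M_2 .
\]
Hence $n\le3$. For $n=3$ we get $P=0$ and $N(E)={\rm diag}(3,1^6)$, which is
entry 4. For $n=2$ we get $|E|^2=|B|^2=2$. The list contains four such classes:
the second case of (\ref{rank2}) with $E'=0$, and the types $(1,0,0)$, $(0,1,0)$
and $(0,0,2)$. The first three have $h$ of rank one, and the last does not.

In the exceptional cases put $\rho=e^{-2M_1t}$. Both $\rho H$ and $\rho G$ are
analytic and positive at $\rho=0$, and (\ref{solution}) becomes
\[
ds^2=\rho\,a_1\,dx_1^2-a_2\frac{d\rho^2}{\rho}+a_3\,d\Sigma_{n,\sigma}^2
+\sum_{a>1}dx_a^2 ,
\]
with $a_i(\rho)$ analytic and positive at $\rho=0$. So $\rho=0$ is a
non-degenerate Killing horizon, and Eddington-Finkelstein coordinates extend the
metric across it. Every brane contains the direction $x_1$. Hence $F$ involves
$d\rho$ and $dx_1$ only through $d\rho\wedge dx_1$, with an analytic
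coefficient, and it extends as well. These metrics are flat space times a
Reissner-Nordstr\"om type geometry, whose horizons are familiar from charged
S0-branes \cite{s1,burgess}.

\section{Conclusions}

We have replaced the construction rules for non-standard S-brane intersections
by the single condition (\ref{main}) and found all its solutions. There are 92
classes. Only 17 of them carry a continuous charge ratio that is not a rotation
angle, and each of these needs at least two SM5-branes. Only seven classes
depend essentially on a cancellation of non-diagonal terms.

The forms $E$ and $P$ belong to levels one and two of the $GL(8)$ grading of
$E_{8(8)}$, and (\ref{main}) says that $E+P$, its transpose and $h$ form an
$sl(2)$ triple. Such triples underlie the trivector classification \cite{djo},
and they have been used to construct branes in three-dimensional supergravity
\cite{dms}. Plain configurations are the counterpart of the nice bases used in
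the study of moment maps \cite{fc}. We have identified solutions only under
rotations. It would be interesting to sort the 92 classes into U-duality orbits.

Our result has two limits. First, it concerns proportional intersections. By
subsection 2.1, every solution with $F\wedge F\neq0$, such as that of \cite{cs},
lies outside this class. Second, we kept the assumption $n\ge2$ of \cite{deger}.
In nine or ten flat directions trivectors have infinitely many orbits \cite{lv},
and the counting argument of subsection 3.1 no longer applies. Another natural
next step is to find the static counterparts of the seven exceptional classes.

\end{document}
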